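\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\END}{\hfill$\Diamond$}

\begin{document}

\title{Homeostasis Patterns of Every Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A homeostasis pattern of a network of differential equations is the set of nodes whose equilibrium values are simultaneously stationary with respect to the input. Duncan et al.\ found the generic, codimension one patterns of core networks with scalar nodes, one input node and one output node. We characterize \emph{all} patterns at hyperbolic equilibria, for every network, all node dimensions and any number of input parameters. The criterion is combinatorial, needs no genericity assumption, and can be checked in polynomial time. For scalar nodes and one parameter we find the codimension of each pattern and classify the homeostasis types for an arbitrary set of output nodes. We then ask whether every pattern occurs at a \emph{stable} equilibrium. This is true for the patterns of Duncan et al., and for all patterns when every node has dimension at least two. For scalar nodes it is false in general, and deciding it is NP-hard with two parameters and $\exists\R$-complete with three.
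\end{abstract}

\tableofcontents

\section{Introduction}

Living systems hold many quantities nearly steady while their surroundings change. When one quantity is regulated in this way, some others are steady along with it, and the rest move to absorb the disturbance. We ask which divisions into steady and moving variables a given wiring diagram permits.

Following Golubitsky and Stewart~\cite{GS17}, call a variable \emph{homeostatic} if its equilibrium value has zero derivative with respect to the input. Wang et al.~\cite{WHAG21} studied networks with scalar nodes, one input node $\iota$ and one output node $o$. They reduced to \emph{core} networks, in which each node is downstream from $\iota$ and upstream from $o$, and identified the mechanisms of homeostasis with the irreducible factors of a minor $\det H$ of the Jacobian. These are the \emph{homeostasis types}. Duncan et al.~\cite{D24} then found the nodes that are generically homeostatic when exactly one factor vanishes, and proved that different types give different patterns.

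Consider their six-node example, with arrows
\begin{equation}\label{e:six}
\II\to\iota\to\sigma\to\tau_1\to\iota,\qquad
\sigma\to o\to\tau_3\to\tau_2\to\sigma,\qquad
\iota\to o,\qquad o\to\tau_2 .
\end{equation}
It has four generic patterns. We shall see that it has exactly fourteen patterns containing $o$, all at stable equilibria. One of the additional ten is trivial and nine have codimension two. Higher codimension cannot be ignored when several quantities are regulated: three of those nine become generic if both $\sigma$ and $o$ are outputs.

We strengthen the classification of~\cite{D24} in three ways.
\begin{enumerate}[(a)]
\item We characterize all patterns of all networks, with no genericity assumption (Theorem~\ref{t:all}).
\item For scalar nodes and one parameter, we compute the codimension of each pattern and extend the correspondence between types and patterns to any number of outputs (Theorems~\ref{t:strata} and~\ref{t:types}). Reversing arrows then classifies the types for one output and any number of parameters (Theorem~\ref{t:dual}).
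\item We prove that all patterns occur at stable equilibria when no node is scalar, and that for scalar nodes there is no efficient general criterion unless $\mathrm P=\mathrm{NP}$ (Theorems~\ref{t:stable} and~\ref{t:hard}).
\end{enumerate}

The theory of generic patterns has been adapted to gene regulatory networks~\cite{GRN}; see~\cite{survey} for a survey. Madeira and Antoneli~\cite{MA22,MA24} and Lin, Antoneli and Wang~\cite{LAW26} extend the factorization approach to several input nodes and parameters, with one output. Yu and Sontag~\cite{YS26} give necessary conditions on a signed network for a stable non-monotonic response. As in~\cite{LAW26,YS26}, we add the input to the graph as a separate vertex. Structural sensitivity analysis~\cite{BF,HGK} finds the responses of a reaction network that vanish regardless of the kinetics, whereas we ask which sets of responses can vanish together for some choice of equations.

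\subsection{Networks and Their Linearizations}

A \emph{network} $\GG$ has a finite set $V$ of nodes, input parameters $\II=(\II_1,\dots,\II_p)$, arrows $\ell\to j$ between distinct nodes, and arrows $\II_k\to j$. Node $j$ has a state $x_j\in\R^{d_j}$, and is \emph{scalar} if $d_j=1$. A node or parameter $u$ \emph{feeds} $j$ if $u\to j$ or $u=j$. A smooth system
\[
\dot x=f(x,\II)
\]
is \emph{admissible} if each $f_j$ depends only on the nodes and parameters that feed $j$. We do not assume that $\GG$ is a core network.

The \emph{linearization} at an equilibrium $(x^0,\II^0)$ is the pair $(J,b)=(D_xf,D_{\II}f)$. These pairs form a vector space $\MM$, with the entries permitted by $\GG$ as coordinates. Let $\UU\subset\MM$ be the set where $\det J\ne0$. For $(J,b)\in\UU$ the equilibrium continues to a family $x(\II)$, whose \emph{response} $v=D_{\II}x(\II^0)$ is determined by
\begin{equation}\label{e:resp}
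Jv+b=0 .
\end{equation}
Node $j$ is homeostatic if its $d_j\times p$ block $v_j$ is zero. We write $M_{X,Y}$ for the submatrix of $M$ with rows $X$ and columns $Y$, and $M_X$ for $M_{X,X}$. An empty determinant equals $1$.

\subsection{Patterns and Types}

For $Z\subseteq V$, let $\Sigma_Z\subseteq\UU$ be the set of linearizations whose set of homeostatic nodes is exactly $Z$. Throughout, $S=V\setminus Z$.

\begin{definition}
The set $Z$ is a \emph{homeostasis pattern} if $J$ is hyperbolic for some $(J,b)\in\Sigma_Z$. It is a \emph{stable pattern} if $J$ can be chosen \emph{stable}, that is, with all eigenvalues in the open left half-plane. \END
\end{definition}

\begin{definition}
Given a set $O\subseteq V$ of output nodes, let
\[
\HH_O=\{(J,b)\in\UU: v_j=0\text{ for all }j\in O\}.
\]
A \emph{homeostasis type} for $O$ is an irreducible component of $\HH_O$ in the real Zariski topology. Its \emph{generic pattern} is the set of nodes that are homeostatic on the whole component. \END
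\end{definition}

Remark~\ref{r:compare} checks that this agrees with the notions in~\cite{WHAG21,D24}. Note that for $(J,b)\in\Sigma_Z$, the equilibrium values of the nodes of $Z$ in the system $\dot x=Jx+b\II$ are constant. So the same sets $Z$ are realized with perfect homeostasis.

\subsection{Example of a Pattern That Is Never Stable}\label{s:unstable}

Consider the core network with scalar nodes, output $z_1$, and arrows
\[
\II\to\iota,\qquad \iota\to z_1,\qquad \iota\to z_2,\qquad
z_1\to\tau_1\to z_2\to\tau_2\to z_1 .
\]
The admissible system
\[
\dot x_\iota=\II-x_\iota,\quad
\dot x_{\tau_1}=x_{z_1},\quad
\dot x_{z_2}=x_{\tau_1}-x_\iota,\quad
\dot x_{\tau_2}=x_{z_2},\quad
\dot x_{z_1}=x_\iota-x_{\tau_2}
\]
has characteristic polynomial $(\lambda+1)(\lambda^4+1)$, so it is hyperbolic. Its pattern is $Z=\{z_1,z_2\}$.

For any linearization in $\Sigma_Z$, row $\tau_i$ of~\eqref{e:resp} gives $J_{\tau_i\tau_i}=0$. The four-cycle therefore contributes the factor
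\begin{equation}\label{e:double}
\lambda^2(\lambda-J_{z_1z_1})(\lambda-J_{z_2z_2})-c
\end{equation}
to the characteristic polynomial, where $c$ is the product of the couplings around the cycle. A monic real polynomial with all roots in the open left half-plane has positive coefficients, but~\eqref{e:double} has no linear term. Hence $Z$ is not stable.

\subsection{Structure of the Paper}

Section~\ref{s:results} introduces the combinatorial terms and states the theorems. Section~\ref{s:overview} outlines the proofs and lists the results we quote. Sections~\ref{s:exist} and~\ref{s:types} classify patterns and types. Sections~\ref{s:stable} and~\ref{s:hard} treat stability. Section~\ref{s:disc} records what remains open.

\section{Classification of Patterns and Types}\label{s:results}

\subsection{Cycle Covers, Entry Nodes and Integrators}

\begin{definition}
\begin{enumerate}[(a)]
\item A \emph{cycle cover} is a permutation $\pi$ of $V$ such that each $j$ feeds $\pi(j)$. Its nontrivial cycles are disjoint directed cycles of $\GG$.
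\item The \emph{expanded network} $\widehat\GG$ has one scalar node for each state coordinate of $\GG$. One coordinate feeds another if the corresponding nodes of $\GG$ do, and likewise for parameters. Thus $\GG$ and $\widehat\GG$ have the same admissible systems. \END
\end{enumerate}
\end{definition}

A \emph{transitive component} of a network is a maximal set of nodes that can all be reached from one another by directed paths. Paths may consist of a single node.

\begin{definition}
Let $Z\subseteq V$.
\begin{enumerate}[(a)]
\item An \emph{entry node} is a node of $Z$ that receives an arrow from $S$ or from a parameter. The set of entry nodes is $E(Z)$.
\item For $W\subseteq Z$, let $r_Z(W)$ be the largest number of node-disjoint directed paths in $Z$ from $E(Z)$ to $W$.
\item A set $F\subseteq Z$ is a \emph{flat} of $Z$ if $r_Z(F\cup\{j\})>r_Z(F)$ for all $j\in Z\setminus F$.
\item An \emph{integrator} is a transitive component of the subnetwork induced on $S$ that receives no arrow from a parameter or from the rest of $S$. It is \emph{scalar} if all its nodes are scalar. \END
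\end{enumerate}
\end{definition}

In Section~\ref{s:unstable} the entry nodes are $z_1,z_2$ and the integrators are $\{\tau_1\},\{\tau_2\}$.

\subsection{Characterization of Homeostasis Patterns}

\begin{theorem}[All Patterns]\label{t:all}
Let $\GG$ be any network, with any number of parameters.
\begin{enumerate}[\rm(a)]
\item If all nodes are scalar, then $Z$ is a homeostasis pattern if and only if there are a cycle cover $\pi$ and an ordering $s_1,\dots,s_m$ of $S$ such that
\begin{equation}\label{e:crit}
\text{each $\pi(s_i)$ is fed by a parameter or by one of $s_1,\dots,s_{i-1}$.}
\end{equation}
\item In general, $Z$ is a pattern of $\GG$ if and only if the set of all coordinates of nodes in $Z$ is a pattern of $\widehat\GG$.
\item These conditions can be checked in time polynomial in $p+\sum_j d_j$.
\end{enumerate}
\end{theorem}

In the next two theorems there is one parameter, which may feed any number of nodes. A \emph{generic} point of $\Sigma_Z$ is a point of an open dense subset specified in Section~\ref{s:types}.

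\begin{theorem}[Codimension and Perturbation]\label{t:strata}
Suppose that all nodes are scalar and $p=1$. Let $Z$ be a pattern.
\begin{enumerate}[\rm(a)]
\item $\Sigma_Z$ is Zariski irreducible, and is a submanifold of $\MM$ of codimension $|E(Z)|$.
\item A generic point of $\Sigma_Z$ is a limit of points of $\Sigma_F$ if and only if $F$ is a flat of $Z$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Types for Several Outputs]\label{t:types}
Suppose that all nodes are scalar and $p=1$. Let $O\subseteq V$. Taking the generic pattern is a bijection from the homeostasis types for $O$ onto the patterns $Z$ with
\begin{equation}\label{e:link}
O\subseteq Z\qquad\text{and}\qquad r_Z(O)=|E(Z)| .
\end{equation}
The type with generic pattern $Z$ is the Zariski closure of $\Sigma_Z$ in $\UU$.

For such a $Z$, every admissible system whose linearization is a generic point of $\Sigma_Z$ satisfies, for some constant $c$ and all $\II$ near $\II^0$,
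\begin{equation}\label{e:nonlin}
\|x_Z(\II)-x_Z(\II^0)\|\le c\,\|x_O(\II)-x_O(\II^0)\| .
\end{equation}
\end{theorem}

By~\eqref{e:nonlin}, if the outputs are stationary to higher order, or are locally constant, then the same holds throughout the pattern.

For a network with scalar nodes and one output $o$, define the \emph{reversed network} $\GG^*$ as follows. Turn the $p$ parameters into scalar nodes, forming a set $O^*$. Then reverse every arrow, and add one new parameter that feeds only $o$.

\begin{theorem}[Types for Several Parameters]\label{t:dual}
Suppose that all nodes are scalar. The types of $\GG$ for $\{o\}$ are in bijection with the patterns $Z^*$ of $\GG^*$ such that
\[
O^*\subseteq Z^*\ne V\cup O^*\qquad\text{and}\qquad r_{Z^*}(O^*)=|E(Z^*)|.
\]
The type corresponding to $Z^*$ has codimension $|E(Z^*)|$.
\end{theorem}

\subsection{Stable Patterns}

\begin{theorem}[Stable Realization]\label{t:stable}
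A homeostasis pattern $Z$ is stable in each of the following cases.
\begin{enumerate}[\rm(a)]
\item Each transitive component of $\GG$ contains at most one scalar node of $S$.
\item $p=1$, and each transitive component of $\GG$ contains at most one scalar integrator.
\item $p=1$, all nodes are scalar, and $|E(Z)|\le1$.
\end{enumerate}
\end{theorem}

By (a), Theorem~\ref{t:all} is an exact classification of the stable patterns of every network without scalar nodes. By (c), every pattern of~\cite{D24} is stable. Section~\ref{s:unstable} shows that the upper bound one cannot be raised to two in any of the three cases.

Recall that $\exists\R\supseteq\mathrm{NP}$ is the class of problems reducible in polynomial time to the solvability over $\R$ of polynomial equations and inequalities with integer coefficients.

\begin{theorem}[Hardness for Scalar Nodes]\label{t:hard}
Given a network with scalar nodes and a homeostasis pattern $Z$, deciding whether $Z$ is stable is NP-hard for $p=2$, and $\exists\R$-complete for every fixed $p\ge3$.
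\end{theorem}

\begin{example}
Network~\eqref{e:six} has five cycles. All pass through $\sigma$, so there are six cycle covers. Applying~\eqref{e:crit} to each gives the following patterns containing $o$. Here $Q$ is any of $\emptyset$, $\{\tau_2\}$, $\{\tau_2,\tau_3\}$.
\[
\begin{array}{|l|l|c|c|}
\hline
\text{Responding nodes }S & E(Z) & \text{Codimension} & \text{Number}\\ \hline
\emptyset & \{\iota\} & 1 & 1\\
\{\tau_1\} & \{\iota\} & 1 & 1\\
\{\iota,\sigma,\tau_1\}\cup Q & \{o\} & 1 & 3\\
\{\iota\}\cup Q & \{\sigma,o\} & 2 & 3\\
\{\iota,\sigma\}\cup Q & \{\tau_1,o\} & 2 & 3\\
\{\sigma,\tau_1\}\cup Q & \{\iota,o\} & 2 & 3\\ \hline
\end{array}
\]
Row one is the trivial case $b=0$. Rows two and three are the four patterns of~\cite{D24}. For $O=\{\sigma,o\}$, Theorem~\ref{t:types} gives five types, those in rows one, two and four. Each pattern in the table has at most one integrator, so all fourteen are stable. \END
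\end{example}

\section{Overview of the Proofs}\label{s:overview}

The approach of~\cite{WHAG21,D24} solves~\eqref{e:resp} for $v$ and factors the resulting determinants. We instead prescribe $v$ and regard~\eqref{e:resp} as an equation for the linearization. Its solutions form a vector space
\[
\LL(v)=\{(J,b)\in\MM: Jv+b=0\},
\]
in which different rows are constrained independently. Existence of a pattern asks whether $\det J$ vanishes identically on such a space. Codimension is found by counting constrained rows. Stability follows from a nested sequence of principal minors, none of which vanishes identically.

We repeatedly use two elementary facts. Finitely many nonzero polynomials on a real vector space are simultaneously nonzero on an open dense set. Also, for an invertible matrix $A$ and index sets with $|X|=|Y|$, Jacobi's identity states that
\begin{equation}\label{e:jacobi}
\det (A^{-1})_{X,Y}=\pm\det A_{Y^c,X^c}/\det A .
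\end{equation}
Besides the NP-hardness of satisfiability, we quote three results.
\begin{enumerate}[(R1)]
\item Given $n$ finite lists of vectors in $\mathbf Q^n$, one can decide in polynomial time whether a basis can be formed by taking one vector from each list. This is a case of Edmonds' matroid intersection algorithm~\cite{E79}.
\item If all leading principal minors of a real square matrix $A$ are nonzero, then $DA$ is stable for some real diagonal matrix $D$ (Fisher and Fuller~\cite{FF58}; see also~\cite{B70}).
\item Deciding whether a rank three matroid, given by its list of independent sets, is representable over $\R$ is $\exists\R$-complete (Kim, de Mesmay and Miltzow~\cite{KMM24}, building on Mn\"ev's universality theorem).
\end{enumerate}
Belabbas~\cite{B13} used nested minors to find stable matrices with a prescribed zero pattern. For general zero patterns, the existence of such a nested sequence is NP-complete~\cite{PRP26}. In Section~\ref{s:stable} the symmetries of $\LL(v)$ force one to exist.

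\section{Existence of Homeostasis Patterns}\label{s:exist}

\begin{proposition}\label{p:nec}
If all nodes are scalar and $\Sigma_Z\ne\emptyset$, then~\eqref{e:crit} holds for some cycle cover and ordering.
\end{proposition}

\begin{proof}
Let $(J,b)\in\Sigma_Z$. Laplace expansion of $\det J$ along the columns $S$ gives a set of rows $X$ such that both $J_{X,S}$ and $J_{V\setminus X,Z}$ are invertible. Choose a nonzero term in each of their determinants. Together these terms define a permutation $\pi$ with $\pi(S)=X$ and $J_{\pi(j)j}\ne0$ for all $j$. So $\pi$ is a cycle cover.

Choose $s_1,s_2,\dots$ subject to~\eqref{e:crit} for as long as possible. Suppose that a nonempty set $T\subseteq S$ remains. No node of $\pi(T)$ is fed by a parameter or by a node of $S\setminus T$. Hence $J_{X,S}$ is block triangular with diagonal block $J_{\pi(T),T}$, and this block is invertible. Since $v_Z=0$, the rows $\pi(T)$ of~\eqref{e:resp} read $J_{\pi(T),T}\,v_T=0$. Thus $v_T=0$, contrary to $T\subseteq S$.
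\end{proof}

\begin{proposition}\label{p:suff}
If all nodes are scalar and~\eqref{e:crit} holds, then $Z$ is a pattern.
\end{proposition}

\begin{proof}
Let $u_i$ be a parameter, or one of the variables $x_{s_1},\dots,x_{s_{i-1}}$, that feeds $\pi(s_i)$. For signs $\delta_j=\pm1$ define an admissible system by
\[
f_{\pi(z)}=\delta_zx_z\quad(z\in Z),\qquad\qquad
f_{\pi(s_i)}=\delta_{s_i}x_{s_i}+\eps u_i .
\]
At $\eps=0$ the Jacobian is a signed permutation matrix. A cycle of length $\ell$ contributes the factor $\lambda^\ell-\delta$ to its characteristic polynomial, where $\delta$ is the product of the signs on the cycle. Choose the signs so that $\delta=-(-1)^{\ell/2}$ whenever $\ell$ is even. Then no eigenvalue lies on the imaginary axis, and this persists for small $\eps\ne0$. At equilibrium $x_Z=0$, and by induction each $x_{s_i}$ is a nonzero multiple of a parameter.
\end{proof}

These propositions prove Theorem~\ref{t:all}(a). They have two further consequences for scalar nodes. First, $Z$ is a pattern as soon as $\Sigma_Z\ne\emptyset$. Second, merging all the parameters into one does not change the set of patterns, because it does not change~\eqref{e:crit}.

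\begin{lemma}\label{l:coords}
Let the node dimensions be arbitrary. Let $\widetilde S$ be any set of coordinates that meets every node of $S$ and no node of $Z$. Then $Z$ is a pattern of $\GG$ if and only if the complement of $\widetilde S$ is a pattern of $\widehat\GG$.
\end{lemma}

\begin{proof}
By definition, $Z$ is a pattern if and only if the stated condition holds for some such $\widetilde S$. We must show that the choice of $\widetilde S$ does not matter. Since $\widehat\GG$ has scalar nodes, we may merge the parameters and assume $p=1$. Each $v_s$ with $s\in S$ is then a nonzero vector in $\R^{d_s}$. A linear change of coordinates within node $s$ takes it to any other nonzero vector. Such changes preserve admissibility and the eigenvalues of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Part (b) follows from Lemma~\ref{l:coords}. For (c) we may therefore assume that the nodes are scalar and $p=1$. Let $\mathbf 1_S$ be the indicator vector of $S$. Rescaling the columns of $J$ shows that $\Sigma_Z\ne\emptyset$ if and only if $\LL(\mathbf 1_S)$ meets $\UU$.

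Write $e_j$ for the standard row vectors, and put $e_{\II}=0$. On $\LL(\mathbf 1_S)$ the rows of $J$ vary independently, and row $j$ ranges over the span of the list
\[
\{e_z: z\in Z\text{ feeds }j\}\ \cup\ \{e_s-e_t: s,t\in S\cup\{\II\}\text{ both feed }j\}.
\]
By multilinearity, $\det J$ is not identically zero if and only if one vector can be chosen from each list to form a basis. Now apply (R1).
\end{proof}

\section{Codimension and Homeostasis Types}\label{s:types}

In this section all nodes are scalar. Until Section~\ref{s:reverse} we take $p=1$. For a pattern $Z$ we abbreviate $E(Z)$ to $E$.

\subsection{The Sets $\Sigma_Z$}

When $J_Z$ is invertible, put $K=(J_Z^{-1})_{Z,E}$. The following lemma is a form of the classical representation of path matroids~\cite{M72,IP73}. We include its short proof.

\begin{lemma}\label{l:paths}
If the admissible entries of $J_Z$ are independent indeterminates, then $K_{W,E}$ has rank $r_Z(W)$ for every $W\subseteq Z$.
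\end{lemma}

\begin{proof}
Take $W'\subseteq W$ and $E'\subseteq E$ of equal size. By~\eqref{e:jacobi}, $\det K_{W',E'}\ne0$ if and only if $\det J_{Z\setminus E',Z\setminus W'}\ne0$. This holds if and only if there is a bijection $\phi:Z\setminus W'\to Z\setminus E'$ such that each $j$ feeds $\phi(j)$. Iterating $\phi$ from the nodes of $E'$ gives disjoint paths from $E'$ onto $W'$. Conversely, given such paths, let $\phi$ be the successor map on the paths and the identity elsewhere.
\end{proof}

Call a point of $\Sigma_Z$ \emph{generic} if $J_Z$ is invertible and every minor of $K$ that is nonzero as a rational function is nonzero at that point. At such points the ranks are those of Lemma~\ref{l:paths}.

\begin{proof}[Proof of Theorem~\ref{t:strata}]
(a) For $t\in(\R\setminus\{0\})^S$, let $\Delta_t$ be the diagonal matrix with entries $t_s$ on $S$ and $1$ on $Z$. The map
\[
(\R\setminus\{0\})^S\times\bigl(\LL(\mathbf 1_S)\cap\UU\bigr)\longrightarrow\Sigma_Z,
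\qquad (t,J,b)\longmapsto(J\Delta_t^{-1},b)
\]
is a bijection, with inverse $(J,b)\mapsto(v_S,J\Delta_{v_S},b)$. Both maps are rational, and the second is smooth on a neighborhood of $\Sigma_Z$ in $\MM$. The domain is a nonempty Zariski open subset of a vector space. So $\Sigma_Z$ is an irreducible submanifold of dimension $|S|+\dim\LL(\mathbf 1_S)$.

Row $j$ of $J\mathbf 1_S+b=0$ is a nontrivial equation exactly when $j\in S\cup E$, and different rows involve different unknowns. Hence $\dim\LL(\mathbf 1_S)=\dim\MM-|S|-|E|$, which proves (a). These equations do not involve $J_Z$, so the generic points are open and dense in $\Sigma_Z$.

(b) Nodes of $Z\setminus E$ are fed only by nodes of $Z$. At \emph{every} point of $\UU$, therefore, $J_Zv_Z$ is supported on $E$. Wherever $J_Z$ is invertible, it follows that
\begin{equation}\label{e:local}
v_Z=Ku\qquad\text{for some }u\in\R^E .
\end{equation}
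Near a generic point of $\Sigma_Z$, all entries of $v_S$ are nonzero and $K$ has the ranks of Lemma~\ref{l:paths}. The homeostatic nodes then form a set $F\subseteq Z$, indexing the rows of $K$ that annihilate $u$. Every row in the span of these rows also annihilates $u$, so $F$ is a flat.

Conversely, let $F$ be a flat and let $(J,b)\in\Sigma_Z$ be generic. No row of $K$ outside $F$ is in the span of the rows in $F$. So there is a vector $u$ such that $Ku$ vanishes exactly on $F$. Define $v^\eps$ by $v^\eps_S=v_S$ and $v^\eps_Z=\eps Ku$. The residual
\[
Jv^\eps+b=\eps J_{V,Z}Ku
\]
vanishes in the rows $Z\setminus E$. Every other row has an admissible entry that lies in $b$ or multiplies one of the fixed nonzero numbers $v_s$. Changing that entry by $O(\eps)$ removes the residual. For small $\eps\ne0$ the new pair lies in $\UU$ and has response $v^\eps$, so it belongs to $\Sigma_F$.
\end{proof}

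\subsection{Several Outputs}

\begin{proof}[Proof of Theorem~\ref{t:types}]
The set $\HH_O$ is the finite union of the irreducible sets $\Sigma_Z$, over the patterns $Z\supseteq O$. Its components are therefore the maximal members among their Zariski closures $\overline{\Sigma_Z}$ in $\UU$. The nodes that are homeostatic on all of $\overline{\Sigma_Z}$ are exactly those of $Z$, so these closures are distinct.

Suppose that $r_Z(O)<|E|$. Let $F$ be the set of $j\in Z$ with $r_Z(O\cup\{j\})=r_Z(O)$. By Lemma~\ref{l:paths}, $F$ is a flat containing $O$. Also $F\ne Z$, because $r_Z(Z)=|E|$. Theorem~\ref{t:strata}(b) gives $\overline{\Sigma_Z}\subsetneq\overline{\Sigma_F}\subseteq\HH_O$. So $\overline{\Sigma_Z}$ is not a component.

Suppose that $r_Z(O)=|E|$. Let $\Omega\subseteq\UU$ be the Zariski open set where all entries of $v_S$ are nonzero, $J_Z$ is invertible, and $K_{O,E}$ is injective. It contains the generic points of $\Sigma_Z$. On $\Omega\cap\HH_O$, equation~\eqref{e:local} forces $u=0$, and hence $v_Z=0$. Thus $\Sigma_Z$ contains a nonempty Zariski open subset of $\HH_O$, and its closure is a component.

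To prove~\eqref{e:nonlin}, note that $f_{Z\setminus E}$ depends only on $x_Z$. Set $\Phi(x_Z)=(f_{Z\setminus E}(x_Z),x_O)$. A vector in the kernel of $D\Phi(x_Z^0)$ has the form $Ku$ with $K_{O,E}u=0$, so it is zero. Consequently $\|x_Z-x_Z^0\|\le c\|\Phi(x_Z)-\Phi(x_Z^0)\|$ near $x_Z^0$. The first component of $\Phi$ vanishes along the equilibria, which gives~\eqref{e:nonlin}.
\end{proof}

\begin{remark}\label{r:compare}
In the setting of~\cite{D24} we have $v_o=\pm b_\iota\det H/\det J$, where $H$ is $J$ without row $\iota$ and column $o$. Each irreducible factor of $\det H$ is affine in each variable, so it changes sign and defines an irreducible real hypersurface.

No such factor divides $\det J$. Indeed, the irreducible factors of $\det J$ are the $\det J_C$, for $C$ a transitive component. In a core network some simple path from $\iota$ to $o$ meets $C$. This path and the diagonal entries off it give a term of $\det H$ with only $|C|-1$ entries of $J_C$. So $\det J_C$ does not divide $\det H$.

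Our types are therefore those of~\cite{WHAG21,D24}, together with the trivial type $b_\iota=0$. Moreover $r_Z(\{o\})=1$ whenever $o\in Z$, since there is a path from the parameter to $o$. Thus the patterns classified in~\cite{D24} are exactly the patterns $Z\ne V$ that contain $o$ and have a single entry node. \END
\end{remark}

\subsection{Several Parameters}\label{s:reverse}

\begin{proof}[Proof of Theorem~\ref{t:dual}]
The nonsingular linearizations of $\GG^*$ are the pairs
\[
J^*=\begin{pmatrix}J^{\mathsf T}&0\\ b^{\mathsf T}&D\end{pmatrix},\qquad
b^*=\begin{pmatrix}\beta e_o^{\mathsf T}\\0\end{pmatrix},
\]
where $(J,b)\in\UU$, $D$ is an invertible diagonal $p\times p$ matrix, and $\beta\in\R$. Solving~\eqref{e:resp} shows that the response on $O^*$ is $-\beta D^{-1}v_o^{\mathsf T}$. So the part of $\HH_{O^*}$ where $\beta\ne0$ is isomorphic to $\HH_{\{o\}}\times(\R\setminus\{0\})^{p+1}$. The components of $\HH_{\{o\}}$ thus correspond, with the same codimension, to the components of $\HH_{O^*}$ not contained in $\{\beta=0\}$. Finally, $\beta=0$ exactly when all nodes of $\GG^*$ are homeostatic. Apply Theorems~\ref{t:strata} and~\ref{t:types} to $\GG^*$.
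\end{proof}

\begin{remark}
With two parameters, the generic pattern in $\GG$ need not determine the type. Let both parameters feed nodes $\sigma_1$ and $\sigma_2$, each of which has an arrow to $o$. Theorem~\ref{t:dual} gives two types. In one, both couplings into $o$ vanish. In the other, $v_{\sigma_1}$ and $v_{\sigma_2}$ are parallel and their effects on $o$ cancel. Both have generic pattern $\{o\}$. \END
\end{remark}

\section{Realization at Stable Equilibria}\label{s:stable}

Let $Z$ be a pattern satisfying hypothesis (a) or (b) of Theorem~\ref{t:stable}. By Lemma~\ref{l:coords}, it is realized with a response $v$ in which each node $s\in S$ has exactly one responding coordinate. We call that coordinate $s$ as well. If the node is not scalar, fix another of its coordinates $s^\circ$, so that $v_{s^\circ}=0$. In case (b), rescale so that every responding coordinate has response $1$. Put $\LL=\LL(v)$. In this section $\equiv$ denotes equality of rational functions on $\LL$. By construction, $\det J\not\equiv0$.

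Choose a set of \emph{roots} in $S$ as follows. In case (a), every node of $S$ is a root. In case (b), take one node from each integrator, non-scalar if possible. In both cases, each transitive component of $\GG$ contains at most one scalar root.

Fix a transitive component $C$ of $\GG$. Let $R$ be the set of responding coordinates of the roots in $C$, and let $Y$ be the set of all other coordinates in $C$. Since $J_{Y\cup R}$ is a diagonal block in a block triangular form of $J$, we have $\det J_{Y\cup R}\not\equiv0$.

\begin{lemma}\label{l:Y}
For every $X\subseteq Y$ we have $\det J_X\not\equiv0$.
\end{lemma}

\begin{proof}
We exhibit a suitable element of $\LL$. Set $f_y=-x_y$ for each coordinate with zero response, and $f_r=0$ for the responding coordinate of each root. In case (a) this defines every row.

In case (b), every node of $S$ can be reached within $S$ from a root or from the parameter. For a non-root $s\in S$, let $u_s$ be the parameter or responding variable that precedes $s$ on a shortest such path. Set $f_s=u_s-x_s$.

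The resulting pair lies in $\LL$. When the responding coordinates are ordered by the lengths of these paths, $J_Y$ is triangular with all diagonal entries $-1$.
\end{proof}

The next lemma is the main step. Its use of a derivative to prove transitivity is similar to the argument of Brehm and Fiedler~\cite{BF} for influence in reaction networks.

\begin{lemma}\label{l:descend}
Let $\emptyset\ne T\subseteq R$ and suppose that $\det J_{Y\cup T}\not\equiv0$. Then there is $r\in T$ such that $\det J_{Y\cup(T\setminus\{r\})}\not\equiv0$.
\end{lemma}

\begin{proof}
Let $P=(J_{Y\cup T})^{-1}$. For a non-scalar root $s\in T$ we first prove three implications.
\begin{enumerate}[(i)]
\item \emph{If $P_{s^\circ s^\circ}\not\equiv0$, then $P_{s^\circ s}\not\equiv0$.} Rows $s$ and $s^\circ$ of $(J,b)$ have the same admissible positions. Exchanging them is an automorphism of $\LL$, and it exchanges columns $s$ and $s^\circ$ of $P$.

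\item \emph{If $P_{ss}\equiv0$, then $P_{s^\circ s}\equiv0$.} Columns $s$ and $s^\circ$ of $J$ have the same admissible positions, and $v_{s^\circ}=0$. So adding column $s$ to column $s^\circ$ is an automorphism of $\LL$. It replaces $P_{ss}$ by $P_{ss}-P_{s^\circ s}$.

\item \emph{If $P_{is}\not\equiv0$ and $P_{s^\circ j}\not\equiv0$, then $P_{ij}\not\equiv0$.} Because $v_{s^\circ}=0$, the entry $J_{ss^\circ}$ can be varied on its own within $\LL$. The derivative of $P_{ij}$ in this direction is $-P_{is}P_{s^\circ j}\not\equiv0$.
\end{enumerate}

Suppose that the lemma fails. By Cramer's rule,
\begin{equation}\label{e:diag}
P_{rr}\equiv0\qquad\text{for all }r\in T .
\end{equation}
For $r,s\in T$, write $r\prec s$ if $s$ is non-scalar and $P_{s^\circ r}\not\equiv0$. This relation is irreflexive by (ii) and~\eqref{e:diag}, and transitive by (iii). So it is a strict partial order on $T$.

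No non-scalar root $s$ is minimal in this order. If it were, row $s^\circ$ of $P$ would vanish in all the columns $T$. The identity $PJ_{Y\cup T}=I$ would then show that the rest of this row is row $s^\circ$ of $J_Y^{-1}$. By Lemma~\ref{l:Y},
\[
P_{s^\circ s^\circ}\equiv\det J_{Y\setminus\{s^\circ\}}/\det J_Y\not\equiv0 .
\]
Then (i) would give $s\prec s$, which is impossible.

Since $T$ contains at most one scalar root, it has a unique minimal element $r$. Hence $r\prec s$ for all other $s\in T$. By~\eqref{e:jacobi} and Lemma~\ref{l:Y}, $\det P_T\not\equiv0$. So $P_{rs}\not\equiv0$ for some $s\in T$, and $s\ne r$ by~\eqref{e:diag}. We also have $P_{s^\circ r}\not\equiv0$, because $r\prec s$. Now (iii) gives $P_{rr}\not\equiv0$, contradicting~\eqref{e:diag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stable}]
Assume (a) or (b). Apply Lemma~\ref{l:descend} repeatedly, starting from $T=R$, and then apply Lemma~\ref{l:Y}. This orders the coordinates of each transitive component so that no leading principal minor of its diagonal block vanishes identically. Choose $(J,b)\in\LL$ at which all these minors are nonzero.

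Applying (R2) to each block gives a diagonal matrix $D$ such that $DJ$ is stable. The pair $(DJ,Db)$ is admissible and has response $v$. So $Z$ is stable.

For (c), let $k$ be the number of integrators. For an integrator $A$, the rows $A$ of~\eqref{e:resp} give $J_Av_A=0$. So $J_A$ has a nonzero left null vector. Extended by zero, this is a left null vector of $J_S$, because $J_{A,S\setminus A}=0$. The integrators are disjoint, so $\operatorname{rank}J_S\le|S|-k$.

The columns $S$ of $J$ are independent and vanish outside the rows $S\cup E(Z)$. Therefore $|S|\le|S|-k+|E(Z)|$. Thus $k\le1$, and (b) applies.
\end{proof}

\section{Hardness of Stability for Scalar Nodes}\label{s:hard}

We use the obstruction of Section~\ref{s:unstable} to impose linear dependencies on responses.

Let $N$ be a finite set. We seek \emph{nonzero} row vectors $w_a\in\R^p$ for $a\in N$. Put $N^+=N\cup\{\II_1,\dots,\II_p\}$ and fix $w_{\II_k}=e_k$. An \emph{atom} $(a,U)$, with $a\in N^+$ and $\emptyset\ne U\subseteq N^+$, is the condition
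\[
w_a\in\Span\{w_u:u\in U\}.
\]
A \emph{clause} is a nonempty disjunction of atoms, and a \emph{span system} is a finite list of clauses.

Given a span system, build a network with scalar nodes as follows. Each $a\in N$ is a node fed by all the parameters. For each clause, with atoms $(a_i,U_i)$ for $1\le i\le m$, add new nodes $\tau,z,\tau_1,z_1,\dots,\tau_m,z_m$ and the arrows
\[
\tau\to z\to\tau_i\to z_i\to\tau,\qquad
\II_1\to z,\qquad a_i\to z_i,\qquad u\to\tau_i\quad(u\in U_i).
\]
Let $Z$ consist of the nodes $z,z_1,\dots,z_m$ of all the clauses. This set is always a pattern. To verify~\eqref{e:crit}, take the cycle cover formed by the four-cycles $(\tau,z,\tau_1,z_1)$ and list the nodes of $N$ first.

\begin{proposition}\label{p:gadget}
The pattern $Z$ is stable if and only if the span system has a solution.
\end{proposition}

\begin{proof}
$(\Longrightarrow)$ Let $(J,b)\in\Sigma_Z$ with $J$ stable, and put $w_a=v_a\ne0$ for $a\in N$. Suppose that every atom of some clause is false. The new nodes of this clause form a transitive component $C$, so $J_C$ is stable. Rows $\tau$, $\tau_i$ and $z_i$ of~\eqref{e:resp} give
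\[
J_{\tau\tau}=0,\qquad
J_{\tau_i\tau_i}v_{\tau_i}\in\Span\{w_u:u\in U_i\},\qquad
J_{z_i\tau_i}v_{\tau_i}\in\Span\{w_{a_i}\}.
\]
Since $v_{\tau_i}\ne0$ and the $i$th atom is false, $J_{z_i\tau_i}\ne0$ implies $J_{\tau_i\tau_i}=0$. In that case row $\tau_i$ of $J_C$ is supported in column $z$. As $J_C$ is invertible, at most one index $i$ has $J_{z_i\tau_i}\ne0$.

If there is no such index, then $J_C$ is triangular after reordering and has the eigenvalue $J_{\tau\tau}=0$. If there is exactly one, then $\{\tau,z,\tau_i,z_i\}$ indexes a diagonal block in a block triangular form of $J_C$. Its characteristic polynomial has the form~\eqref{e:double}. Both cases contradict stability.

$(\Longleftarrow)$ Given a solution, write $x_{\II_k}=\II_k$ and set $f_a=-x_a+w_a\cdot\II$ for $a\in N$. In each clause choose a true atom, say $w_{a_i}=\sum_{u\in U_i}c_uw_u$, and set
\begin{align*}
f_\tau&=-\eps x_{z_i}, &
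f_z&=-x_z+x_\tau-\II_1,\\
f_{\tau_i}&=-x_{\tau_i}+x_z+\sum_{u\in U_i}c_ux_u, &
f_{z_i}&=-x_{z_i}+x_{\tau_i}-x_{a_i}.
\end{align*}
For $j\ne i$ choose $u_j\in U_j$, and set $f_{\tau_j}=-x_{\tau_j}+x_{u_j}$ and $f_{z_j}=-x_{z_j}$.

The characteristic polynomial of $J$ is a product of factors $\lambda+1$ and $\lambda(\lambda+1)^3+\eps$. The latter has three roots near $-1$ and one root $-\eps+O(\eps^2)$. So $J$ is stable for small $\eps>0$. Equation~\eqref{e:resp} is solved by
\[
v_Z=0,\qquad v_a=w_a,\qquad v_\tau=e_1,\qquad v_{\tau_i}=w_{a_i},\qquad v_{\tau_j}=w_{u_j}.
\]
Hence the pattern is exactly $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hard}]
The network is built in polynomial time, so for hardness it suffices to consider span systems.

For $p=2$, take a Boolean formula in conjunctive normal form with variable set $N$. Replace each literal $a$ by the atom $w_a\in\Span\{e_1\}$, and each literal $\neg a$ by $w_a\in\Span\{e_2\}$. A nonzero vector can satisfy either atom but not both. So the span system is solvable if and only if the formula is satisfiable.

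For $p=3$, take a rank three matroid on $N$. Deleting loops and keeping one element of each parallel class does not affect representability, so we may assume that every pair is independent. For each basis $\{a,a',a''\}$, impose the three one-atom clauses
\[
e_k\in\Span\{w_a,w_{a'},w_{a''}\}\qquad(k=1,2,3).
\]
For each dependent triple $\{a,a',a''\}$, impose $w_a\in\Span\{w_{a'},w_{a''}\}$. The solutions are exactly the representations of the matroid in $\R^3$. So the problem is $\exists\R$-hard by (R3). For $p>3$, add parameters that feed no node.

Finally, $Z$ is stable if and only if there exist $(J,b)\in\MM$ and real matrices $v,L,L'$ such that $Jv+b=0$, $v_Z=0$, $v_sv_s^{\mathsf T}>0$ for all $s\in S$, and
\[
LL'=I,\qquad J^{\mathsf T}LL^{\mathsf T}+LL^{\mathsf T}J=-I .
\]
Here $L$ and $L'$ are square, and the last two equations express Lyapunov's criterion. This system has polynomial size, so the problem is in $\exists\R$.
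\end{proof}

\section{Discussion}\label{s:disc}

Theorem~\ref{t:all} completely answers the question of which sets of nodes can be simultaneously homeostatic at a hyperbolic equilibrium. The answer depends on which nodes receive input, but not on how the parameters are distributed among them. For scalar nodes and one parameter, the number of entry nodes counts the conditions needed to produce a pattern, and the theory of~\cite{D24} is the case of one entry node.

One would hope for the same classification at stable equilibria. It holds when no node is scalar, while Section~\ref{s:unstable} and Theorem~\ref{t:hard} show that it fails in general. Our realizations place no restriction on the signs or sizes of couplings, so a particular biochemical model may exhibit only some of the patterns that its network allows.

Two questions are not settled here. The first is to decide stability, or determine the complexity of doing so, when there is one parameter and some transitive component contains two or more scalar integrators. The second is to classify the types when there are several parameters and several outputs at once. In that case Theorem~\ref{t:all} lists all the patterns, but does not say which of them are generic.

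\end{document}
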